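\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def \be{\begin{equation}}
\def \ee{\end{equation}}
\def \gb{{\bar g}}
\def \gh{{\hat g}}
\def \Gb{{\bar \Gamma}}
\def \Kh{{\hat K}}
\def \Ac{{\cal A}}
\def \Bc{{\cal B}}
\def \Hc{{\cal H}}
\def \tr{\mathop{\rm tr}\nolimits}
\def \re{\mathop{\rm Re}\nolimits}
\def \w{\wedge}
\newtheorem{result}{Result}

\begin{document}
\title{Infrared Flow of Bimetric QED for Arbitrary Petrov Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one loop renormalisation group of Bimetric QED (BIMQED), in which a birefringent photon is coupled to fermions that have their own lightcones. We allow any Petrov class, any strength of Lorentz symmetry breaking and any number of charged species. We prove that the set of causal foliations can only grow towards the infrared. It follows that a trajectory either converges to a Lorentz invariant theory or leaves every compact set of causal and stable theories.

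For one species we exclude the second possibility whenever the parameters have the symmetry of one of 28 of the 32 crystal classes. We also exclude it whenever the electron lightcone touches the preferred photon lightcone along a repeated principal null direction. Lorentz symmetry is therefore restored from arbitrarily strong breaking in families that belong to every Petrov class, and in an open neighbourhood of these families. For two species we show that the second possibility does occur, because the lightcones can lose their common timelike vectors at a finite scale.
\end{abstract}

\section{Introduction}

In ref \cite{ITD} Drummond introduced Bimetric QED (BIMQED) as a model in which Lorentz symmetry breaking need not be weak. The electron propagates in a metric $\gb^{\mu\nu}$. The photon action is fixed by a preferred metric $g^{\mu\nu}$ and a Weyl-like tensor (WLT), whose Petrov class labels the type of breaking. The one loop renormalisation group was worked out for two families, in classes O and N, and in both of them Lorentz symmetry returns in the infrared whatever the initial breaking. The other classes were left open. A later treatment of QCD \cite{ITD3} is confined to class O.

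The idea that Lorentz symmetry is an infrared attractor goes back to Nielsen and Ninomiya \cite{NN} and Chadha and Nielsen \cite{CN}. The flow of QED to first order in a general breaking was found by Kosteleck\'y, Lane and Pickering \cite{KLP}, see also \cite{GST}. Finite isotropic differences of velocity are treated in refs \cite{AD,IN,RJH}. Pozo, Ferreiros and Vozmediano \cite{PFV} allow diagonal anisotropy and a tilt along a principal axis, and follow selected trajectories numerically. The closest global theorem is due to Zeng \cite{ZENG}, who proves that cones converge in Yukawa theories where each field has a single untilted quadratic cone. Like that proof, ours combines an inequality at an extremal cone with a study of the case of equality. The inequality itself has to be different, since the photon dispersion relation is a quartic that in general does not factorise.

In this paper we obtain the inequality from the positions and signs of the poles of the photon propagator, without solving the dispersion relation. It shows that causality is preserved by the flow (section \ref{MONO}). It also shows that every trajectory with a limit point among the causal and stable theories becomes Lorentz invariant (section \ref{IR}). Both statements hold for all Petrov classes and any number of species. In section \ref{EX} we prove convergence with no assumption on the trajectory for large families in each Petrov class. They contain the two families solved in ref \cite{ITD}, the class D example proposed there, and the trajectories plotted in ref \cite{PFV}. Section \ref{LOSS} shows that with two species the causal and stable region is not itself preserved.

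All our statements concern the one loop equations of the massless theory, which we treat exactly in the Lorentz symmetry breaking. For one species with generic parameters we do not prove that the trajectory always stays away from the boundary of the causal and stable region.

\section{\label{MODEL} Causal Structure of the Model}

We absorb the charge $e$ into the gauge field and take Dirac fields $\psi_f$ with charges $Q_f\ne0$. The action is
\be
S=\int d^4x\Big\{-\frac18K^{\mu\nu\sigma\tau}F_{\mu\nu}F_{\sigma\tau}
+\sum_f\bar\psi_f\,i\bar\gamma_f^\mu(\partial_\mu-iQ_fA_\mu)\psi_f\Big\},
\ee
where $K$ has the algebraic symmetries of the Riemann tensor and $\{\bar\gamma_f^\mu,\bar\gamma_f^\nu\}=2\gb_f^{\mu\nu}$. Each $\gb_f$ has signature $(+,-,-,-)$ and determinant $-1$, and all changes of coordinates are linear with determinant $\pm1$. We set
\be
W(g)^{\mu\nu\sigma\tau}=g^{\mu\sigma}g^{\nu\tau}-g^{\mu\tau}g^{\nu\sigma}.
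\ee
In the variables of ref \cite{ITD} we have $K=(W(g)-C)/e^2$, with $C$ the WLT. We write $\gb(q,q)=\gb^{\mu\nu}q_\mu q_\nu$ and treat $K$ as a bilinear form on two-forms,
\be
K(F,F)=\frac14K^{\mu\nu\sigma\tau}F_{\mu\nu}F_{\sigma\tau}
=-E^T\epsilon E+2E^T\kappa B+B^T\beta B,
\label{EB}
\ee
where $E_j=F_{0j}$ and $B=(F_{23},F_{31},F_{12})$.

We call a covector $n$ {\it causal} for $K$ if $K(n\w a,n\w a)<0$ whenever $n\w a\ne0$. We call a vector $u$ {\it stable} for $K$ if $K(F,F)>0$ whenever $F\ne0$ and $F_{\mu\nu}u^\nu=0$. When $K=W(\gb)$ these conditions say that $n$ and $u$ are timelike for $\gb$. A theory is {\it admissible} if some $n$ is causal, and some $u$ is stable, for $K$ and for all the $W(\gb_f)$. The admissible theories form an open set $\Ac$. This expresses the requirements of refs \cite{ITD,ITD2} that there be a common spacelike foliation and that the lightcones overlap. Related conditions are discussed in refs \cite{KL,RRS}.

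Necessarily $n.u\ne0$, since otherwise a two-form $n\w a$ with $a.u=0$ would be subject to both inequalities. We can therefore choose {\it adapted} coordinates in which $n\propto dx^0$ and $u\propto\partial_0$. In these coordinates
\be
\epsilon>0,\qquad\beta>0,\qquad\gb_f^{00}>0,\qquad(-\gb_f^{ij})>0 .
\label{ADM}
\ee
There is no restriction on $\kappa$ or on the ratios of the eigenvalues.

For $n=(1,{\bf n})$ and $a=(0,{\bf a})$ the two-form $n\w a$ has $E={\bf a}$ and $B={\bf n}\times{\bf a}$, so eq(\ref{EB}) is convex in ${\bf n}$. For $u=(1,{\bf u})$ the condition $F_{\mu\nu}u^\nu=0$ gives $E={\bf u}\times B$, so eq(\ref{EB}) is concave in ${\bf u}$. Hence the common causal covectors with $n_0>0$ form an open convex cone, which we call $\Hc$. The same is true of the common stable vectors. If a compact group of symmetries of the theory preserves the time orientation, we may average $n$ and $u$ over it. There are then adapted coordinates in which the group acts as a subgroup of the spatial $O(3)$.

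\section{\label{RG} Renormalisation Group Equations}

\subsection{Photon Propagator}

In adapted coordinates we make the Wick rotation $q_0=iq_4$. On this contour $-\gb_f(q,q)$ has positive real part. In terms of the components $(F_{4j},B)$ the form $K$ becomes the $6\times6$ matrix
\be
X+iY,\qquad
X=\begin{pmatrix}\epsilon&0\\0&\beta\end{pmatrix}>0,\qquad
Y=\begin{pmatrix}0&\kappa\\\kappa^T&0\end{pmatrix}.
\label{XY}
\ee
Let $V_q$ be the three dimensional space of two-forms $q\w a$. The restriction of $K$ to $V_q$ has positive real part and so is invertible. Its inverse is the propagator of the field strength,
\be
\Gamma_{\mu\nu\sigma\tau}(q)=q_\mu q_\sigma D_{\nu\tau}+q_\nu q_\tau D_{\mu\sigma}
-q_\mu q_\tau D_{\nu\sigma}-q_\nu q_\sigma D_{\mu\tau},
\label{GAM}
\ee
where $D_{\mu\nu}(q)$ is the symmetric photon propagator in any gauge. The function $\Gamma$ is rational and homogeneous of degree zero. Its norm is at most the reciprocal of the least eigenvalue of $X$ on $V_q$.

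For a function $\Phi(q)$ of degree zero we define
\be
\langle\Phi\rangle=\frac1{2\pi^2}\int_{S^3}d\Omega\,\frac{\Phi(q)}{\gb(q,q)^2},
\label{AV}
\ee
where $S^3$ is the unit sphere in $({\bf q},q_4)$. An analytic integrand of degree $-4$ defines a closed three-form, and by convexity any two choices of $(n,u)$ are joined by a continuous family. The averages we need are therefore independent of the adapted coordinates. They are analytic functions on $\Ac$.

\subsection{Flow of the Parameters}

We use the variable
\be
s=1+\frac1{6\pi^2}\log(\mu_S/\mu),
\ee
which increases towards the infrared from the initial scale $\mu_S$. A dot means $d/ds$. A fermion loop involves only one metric, so the vacuum polarisation has its standard form \cite{ITD} and gives
\be
\dot K=\sum_fQ_f^2\,W(\gb_f).
\label{RGK}
\ee
For the self-energy we drop the label $f$ and for the moment contract indices with the Euclidean metric $-\gb$. The inverse propagator is
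\be
i\gamma.p-iQ^2\int\frac{d^4q}{(2\pi)^4}\,\gamma^\mu\frac{\gamma.(p+q)}{(p+q)^2}\gamma^\nu D_{\mu\nu}(q).
\ee
We expand to first order in $p$ and use $\gamma^\mu(\gamma.v)\gamma^\nu D_{\mu\nu}=\gamma.(2D-\tr D)v$. The logarithmic term is $i\gamma.Zp\,\log(\mu_S/\mu)$, with
\be
Z=-\frac{Q^2}{8\pi^2}\big\langle(2D-\tr D)(q^2-2qq^T)\big\rangle .
\ee
The trace of $Z$ is removed by a field renormalisation and its antisymmetric part by a Lorentz transformation of the spinor. By eq(\ref{GAM}) the symmetric part of the matrix being averaged is $2\Gamma_{\mu\nu\sigma\nu}$, up to a multiple of the identity. The metric changes by twice the traceless symmetric part of $Z$. On restoring the Lorentzian signs we obtain
\be
\dot\gb^{\mu\nu}=-3Q^2\Big(R^{\mu\nu}-\frac14\gb^{\mu\nu}R^\sigma{}_\sigma\Big),\qquad
R_{\mu\sigma}=\gb^{\nu\tau}\langle\Gamma_{\mu\nu\sigma\tau}\rangle,
\label{RGG}
\ee
where indices are raised with $\gb$. The vertex is fixed by the Ward identity \cite{ITD}. Eqs(\ref{RGK}) and (\ref{RGG}) are covariant, so the flow preserves any symmetry of the initial parameters. In appendix \ref{CHECK} we recover from them the class O result of ref \cite{ITD}.

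An overall rescaling of $K$ only rescales $s-1$. The fate of a trajectory is therefore independent of the initial value of $e^2$, which may be taken as small as we like. When there is one species we set $Q=1$.

\subsection{\label{COIN} Coincident Metrics}

Suppose that $\gb=\eta$ in adapted coordinates. Then $W(\gb)$ is the unit $6\times6$ matrix and $\Gb=\langle\Gamma\rangle$ is a uniform average over $S^3$. Let $*$ be the Euclidean duality operator. The part of a symmetric $6\times6$ matrix that anticommutes with $*$ is its traceless Ricci part \cite{ST}. For $Q=1$ eq(\ref{RGG}) can then be written as
\be
\dot W=-3(\Gb-*\Gb*).
\label{RGW}
\ee
Consider a real positive matrix $X$ that commutes with $*$. It consists of a self-dual and an anti-self-dual block, on which $SO(4)$ acts by independent rotations. The three rotations through $\pi$ about the principal axes of the self-dual block leave $X$ invariant, and so they leave its average propagator $\Gb(X)$ invariant. These rotations fix every anti-self-dual form and no non-zero self-dual form. The mixed block of $\Gb(X)$ must therefore vanish, that is
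\be
X=*X*\quad\Longrightarrow\quad\Gb(X)=*\Gb(X)* .
\label{EIN}
\ee
By analyticity this extends to complex matrices with positive real part. By continuation along the line $K+\lambda W(\gb)$ from large $\lambda$, it then gives $\dot\gb=0$ for every admissible $K$ with no traceless Ricci part relative to $\gb$.

So if $\gb=g$ at one scale, the metrics remain fixed and equal, and $C$ is exactly proportional to $e^2$. This holds for a WLT of any class and size. To first order in $C$ it is contained in refs \cite{KLP,GST}.

\subsection{\label{FP} Lorentz Invariant Fixed Points}

Set $\Kh=K/s$ and let a prime mean $s\,d/ds$. Since $\Gamma$ has degree $-1$ in $K$, we obtain an autonomous flow on $\Ac$. It consists of
\be
\Kh'=\sum_fQ_f^2W(\gb_f)-\Kh
\label{AUT}
\ee
and of eq(\ref{RGG}) for $\gb_f'$, with $\Kh$ in place of $K$. With $b=\sum_fQ_f^2$, there is a nine dimensional manifold of Lorentz invariant fixed points
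\be
\gb_f=g_*,\qquad\Kh=bW(g_*).
\label{FIX}
\ee

To linearise, take the Euclidean electron metric to be $1$ and $K=W(1+h)$ with $h$ small and traceless. On $S^3$ we may use $D=1-h-q^Thq$. The first order term of $\Gamma_{\mu\nu\sigma\nu}$ is $-h+qq^Th+hqq^T-(q^Thq)(1+2qq^T)$, whose average is $-2h/3$. Together with section \ref{COIN} this gives, to first order in $g-\gb$ and $C$,
\be
\dot\gb=2Q^2e^2(g-\gb).
\label{LIN}
\ee
Now put $\gb_f=g_*+h_f$ and $\Kh=b[(1+x)W(g_*+h)-C]$, and let $w_f=Q_f^2/b$. We find
\be
x'=-x,\qquad C'=-C,\qquad h'=\sum_fw_f(h_f-h),\qquad h_f'=2w_f(h-h_f).
\ee
For each tensor component the last two equations are the gradient flow of $\sum_fw_f(h-h_f)^2$ in the norm $2h^2+\sum_fh_f^2$. The linearisation is therefore diagonalisable, its kernel is tangent to the fixed points, and its other eigenvalues are negative.

Under these conditions every trajectory that starts close enough to a fixed point converges to some fixed point, exponentially in the flow time $\log s$ \cite{PSZ}. Hence the {\it basin} $\Bc$, consisting of the theories whose trajectories remain in $\Ac$ and converge to eq(\ref{FIX}), is open. It is also invariant under changes of coordinates.

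For one species the rates are those of the linear theory \cite{KLP}. Let $\delta$ be the traceless Ricci part of $\Kh$ relative to $\gb$. By section \ref{COIN} both $\delta'$ and $\gb'$ vanish when $\delta=0$. Along a convergent trajectory we then have $\delta'=L\delta$, where $L+3$ decays as a power of $s$. It follows that $\delta$ and $\gb-g_*$ are $O(s^{-3})$, and eq(\ref{RGK}) gives $K=sW(g_*)+O(1)$. That is
\be
e^2\sim s^{-1},\qquad C=O(s^{-1}),\qquad\gb-g=O(s^{-3}).
\label{RATE}
\ee

\section{\label{MONO} Monotonicity of the Lightcones}

\subsection{Motion of the Outermost Lightcone}

Let $n$ be null for $\gb$ and causal for $K$, so that the electron outruns both photon modes in the corresponding direction. We will show that
\be
\dot\gb(n,n)>0 .
\label{KEY}
\ee
Let $u$ be a common stable vector with $n.u>0$. Set $l^\mu=\gb^{\mu\nu}n_\nu$ and choose real orthonormal spacelike vectors $e_1,e_2$ orthogonal to $l$. In eq(\ref{RGG}) we expand $\gb^{\nu\tau}$ in a null tetrad containing $l,e_1,e_2$. The terms involving $l$ drop out by antisymmetry, and we are left with
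\be
\dot\gb(n,n)=3Q^2\langle\Phi\rangle,\qquad
\Phi(q)=\sum_{i=1,2}\Gamma_{\mu\nu\sigma\tau}(q)\,l^\mu e_i^\nu l^\sigma e_i^\tau .
\ee
The linear forms $\phi_i(F)=F_{\mu\nu}l^\mu e_i^\nu$ satisfy
\be
\phi_i(n\w a)=0\quad\hbox{for all }a.
\label{NULL}
\ee
As in light-front perturbation theory, we use $n$ itself as the time direction. Appendix \ref{LIMIT} shows that eq(\ref{NULL}) makes this legitimate. We write $q=\omega n+k$, where $k$ is real, $k.u=0$ and $\gb(k,k)=-1$. Then $\gb(q,q)=2\omega\xi-1$ with $\xi=k.l$. Up to a positive factor,
\be
\langle\Phi\rangle=\int_{S^2}d\Omega_k\,I(k),\qquad
I(k)=\int_{-\infty}^\infty dy\,\frac{\Phi(iyn+k)}{(1-2iy\xi)^2}.
\label{LF}
\ee

Fix $k$ with $\xi\ne0$. For $\omega\ne0$ the space $V_q$ is parametrised by the covectors $a$ with $a.u=0$, and
\be
K(q\w a,q\w a)=a^T(-\omega^2M_2+\omega M_1+M_0)a .
\ee
The three matrices are real and symmetric. We have $M_2>0$ because $n$ is causal, and $M_0\ge0$ because $u$ is stable. By eq(\ref{NULL}), $\phi_i(q\w a)=\phi_i(k\w a)=J_i^Ta$, where $J_i$ is real and independent of $\omega$. It is non-zero because $\xi\ne0$. Hence
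\be
\omega\Phi=-\sum_iJ_i^T\big(\omega M_2-M_1-M_0/\omega\big)^{-1}J_i .
\ee
When ${\rm Im}\,\omega>0$ the matrix in brackets has positive definite imaginary part, so ${\rm Im}(\omega\Phi)>0$. A real rational function with this property has only real simple poles, with negative residues. Since $\omega\Phi$ vanishes at infinity,
\be
\omega\Phi=\sum_j\frac{r_j}{\omega_j-\omega},\qquad r_j>0,
\ee
and the sum is not empty. The function $\Phi$ is regular at $\omega=0$, because $K$ is positive on $V_k$. Therefore no $\omega_j$ vanishes, and $\sum_jr_j/\omega_j=0$. In particular there are poles of both signs, and
\be
\Phi=\sum_j\frac{r_j}{\omega_j(\omega_j-\omega)}.
\ee
We close the contour in eq(\ref{LF}) in the half plane that does not contain the double pole $\omega=1/(2\xi)$. The result is
\be
I(k)=2\pi\sum_{j:\ \xi\omega_j<0}\frac{r_j}{|\omega_j|(1+2|\xi\omega_j|)^2}>0 .
\ee
The set $\xi=0$ has measure zero, so this proves eq(\ref{KEY}).

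\subsection{Persistence of Causal Foliations}

Let $n\in\Hc$ at $s=s_0$, and suppose that it first leaves $\Hc$ at $s=s_1$, while the theory is still admissible. Up to $s_1$ every $W(\gb_f)(n\w a,n\w a)$ is non-positive. By eq(\ref{RGK}), $n$ is then still causal for $K$ at $s_1$. So some $\gb_f(n,n)$ must reach zero from above at $s_1$, which contradicts eq(\ref{KEY}).

\begin{result}\label{R1}
For any Petrov class and any number of species, $\Hc(s_0)\subset\Hc(s_1)$ whenever $s_0<s_1$ on an admissible trajectory.
\end{result}

In physical terms, the speed of the fastest wavefront in any given direction never increases towards the infrared.

\subsection{\label{AXIS} Motion along an Axis of Symmetry}

There is a companion result when the theory is invariant under a rotation through $\pi$ about the $x^3$ axis of adapted coordinates. We call the indices $0,3$ longitudinal and $1,2$ transverse. Every non-zero component of $K$ and $\gb_f$ then has an even number of longitudinal indices. Multiplying each component by $i$ for each such index gives a second real theory.

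This substitution exchanges the contour on which $q_0$ is imaginary with the one on which $q_3$ is imaginary. The second theory is therefore admissible, with $x^3$ as its time, and it obeys the same flow equations. A longitudinal covector $n$ is causal for its photon exactly when $K(n\w e,n\w e)>0$ for all transverse $e\ne0$. If in addition $n$ is null for $\gb$, then eq(\ref{KEY}) for the second theory reads
\be
\dot\gb(n,n)<0 .
\label{KEY2}
\ee
Similarly, a longitudinal vector $u$ is stable exactly when the longitudinal covector that annihilates it is causal in the second theory. By Result \ref{R1}, common stable vectors that are longitudinal remain stable.

\section{\label{IR} Infrared Limit for General Petrov Class}

We first show that $\Hc$ is constant on an open interval of $s$ only if the theory is Lorentz invariant. Let $n$ lie on the boundary of the constant cone. Throughout the interval $\gb_f(n,n)\ge0$ and $K(n\w a,n\w a)\le0$.

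Suppose that some $\gb_f(n,n)$ is positive at some point. By eq(\ref{RGK}), $n$ is causal for $K$ at later points. At those points none of the non-negative functions $\gb_f(n,n)$ can vanish, since by eq(\ref{KEY}) it would have a non-zero derivative at a minimum. Thus $n\in\Hc$, which is impossible. The whole boundary of $\Hc$ is therefore null for every $\gb_f$, and all the $\gb_f$ equal one constant metric $\gb$.

The photon tensor now moves on the line $K+\lambda W(\gb)$, which is admissible for all $\lambda\ge0$. The right side of eq(\ref{RGG}) vanishes on an interval of this line and so, by analyticity, on all of it. Expanding at large $\lambda$ and using eq(\ref{LIN}), we see that $K$ has no traceless Ricci part. Hence $K=(W(\gb)-C)/e^2$.

For any null $n$ the form $K(n\w a,n\w a)$, restricted to $a$ orthogonal to $n$, is now both traceless and non-positive. It therefore vanishes, which means that $n$ is a principal null direction (PND) of $C$. A non-zero WLT has at most four PNDs, so $C=0$, as claimed.

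We can now apply LaSalle's invariance argument \cite{LAS} to the solid angle $m$ of $\Hc$, measured in a fixed coordinate system. By section \ref{MODEL}, the section $n_0=1$ of $\Hc$ is the set on which a convex function of ${\bf n}$ is negative. That function is the largest value taken by $K$ and the $W(\gb_f)$ on $n\w a$ with $|{\bf a}|=1$. It is continuous in the parameters and its zero set has measure zero. Hence $m$ is continuous on $\Ac$. By Result \ref{R1} it is non-decreasing along the flow.

Suppose that a trajectory $(\Kh,\gb_f)$ does not eventually leave every compact subset of $\Ac$. Then it exists for all $s$ and has a limit point $p\in\Ac$. The bounded quantity $m$ tends to a limit. By continuous dependence on initial data, $m$ equals this limit all along the trajectory through $p$. Nested open convex cones with equal solid angle coincide, so $\Hc$ is constant there and $p$ is Lorentz invariant. Eq(\ref{AUT}) then shows that $p\in\Bc$. Since $\Bc$ is open, the original trajectory enters $\Bc$.

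\begin{result}\label{R2}
For any Petrov class and any number of species, a trajectory $(K/s,\gb_f)$ that starts in $\Ac$ does one of two things. Either it converges, as a power of $s$, to a Lorentz invariant fixed point, or it eventually leaves every compact subset of $\Ac$. The initial parameters of the first kind form an open set.
\end{result}

In particular the flow of $(K/s,\gb_f)$ has no other fixed points, no limit cycles and no other recurrent trajectories in $\Ac$.

\section{\label{EX} Restoration of Lorentz Symmetry in Each Petrov Class}

We now exclude the second possibility by conditions on the initial parameters alone. There is one species except in section \ref{MANY}.

\subsection{A Trace Inequality}

Let $\gb=\eta$ in adapted coordinates. Split the matrix $X$ of eq(\ref{XY}) into $X_\pm=(X\pm*X*)/2$. For $0\le\lambda\le1$ the matrix $X_++\lambda X_-$ is positive, and the function
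\be
\varphi(\lambda)=\big\langle\log\det(X_++\lambda X_-)|_{V_q}\big\rangle
\ee
is concave. Its derivative is $\tr[\Gb(X_++\lambda X_-)X_-]$. By eq(\ref{EIN}) this vanishes at $\lambda=0$, so it is non-positive at $\lambda=1$. Since $V_q$ has dimension three,
\be
\tr[\Gb(X)\,{*X*}]\ge\tr[\Gb(X)X]=3 .
\ee
To include $Y$, let $\theta$ be the least number such that $-\theta X\le Y\le\theta X$. On each $V_q$ we may diagonalise $X$ and $Y$ together. Since $\re(1+iy)^{-1}=(1+y^2)^{-1}$, the full average $\Gb$ satisfies
\be
(1+\theta^2)^{-1}\Gb(X)\le\re\Gb\le\Gb(X).
\ee
Combining the two statements we obtain
\be
\tr[(\re\Gb)X]\le3,\qquad
\tr[(\re\Gb)(X-*X*)]\le\frac{3\theta^2}{1+\theta^2}.
\label{TRACE}
\ee

\subsection{\label{NONPOL} Theories with no Invariant Direction - Petrov Class I}

Suppose that in adapted coordinates the theory is invariant under a subgroup of $O(3)$ that fixes no non-zero vector. Then $\gb^{0j}=0$ at all scales. The matrix $W=W(\gb)$ is real and positive with unit determinant, $\dot X=W$, and $Y$ is constant. Introduce the arithmetic and geometric means
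\be
T=\frac16\tr(W^{-1}X),\qquad\Delta=(\det X)^{1/6}\le T .
\ee
At any given $s$ we can set $\gb=\eta$ by rescaling $x^0$ and transforming the spatial coordinates. This does not alter $T$, $\Delta$ or $\theta$. Eqs(\ref{RGW}) and (\ref{TRACE}) then give
\be
\dot T=1+\frac12\tr[(\re\Gb)(X-*X*)]\le1+\frac32\frac{\theta^2}{1+\theta^2},\qquad
\dot\Delta=\frac\Delta6\tr X^{-1}\ge1 .
\label{TD}
\ee
Thus $T=O(s)$ and $\Delta\ge\Delta(1)+s-1$. The eigenvalues of $W^{-1}X$ lie between $\Delta^6/(6T)^5$ and $6T$, so they are bounded above and below by positive multiples of $s$. It follows that $\Gb$, and with it the relative rate of change of $\gb$, is $O(1/s)$. The trajectory therefore exists and is admissible for all $s$.

We also have $\dot X=W\ge X/(6T)$, so $X(s)\ge s^\alpha X(1)$ for some $\alpha>0$. Since $Y$ is constant, $\theta\to0$. Eq(\ref{TD}) now shows that $T/s$ and $\Delta/s$ both tend to $1$, which forces every eigenvalue of $W^{-1}X/s$ to tend to $1$. In the coordinates where $\gb=\eta$ we thus have $K/s\to W(\eta)$. The basin is open and independent of coordinates, so the theory lies in $\Bc$.

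This applies to a WLT of class I with arbitrary complex eigenvalues and any $\gb$ that is diagonal in its principal frame, since both are invariant under rotations through $\pi$ about the three axes. It also applies to every parity invariant theory. There $\kappa=0$, while $\epsilon$, $\beta$ and $-\gb^{ij}$ are arbitrary positive matrices with unrelated principal axes. In that case $\theta=0$ and $T-\Delta$ is non-increasing, so that at every scale
\be
0\le\frac T\Delta-1\le\frac{T(1)-\Delta(1)}{\Delta(1)+s-1}.
\ee
The quantity $T/\Delta-1$ vanishes only for a Lorentz invariant theory.

\subsection{\label{AXIAL} Axially Symmetric Theories - Petrov Class D}

Suppose that the theory is invariant under a rotation of order at least three about the $x^3$ axis. The spatial tensors $\epsilon,\beta,\kappa,\gb$ have rank at most two, so they are invariant under all rotations about that axis. With $a,b\in\{0,3\}$ and $i\in\{1,2\}$ we can write
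\begin{align}
W(F,F)&=-\zeta F_{03}^2+\zeta^{-1}F_{12}^2-\gh^{ab}F_{ai}F_{bi},\nonumber\\
K(F,F)&=-\epsilon_3F_{03}^2+\beta_3F_{12}^2-N^{ab}F_{ai}F_{bi}
+\kappa_1F_{03}F_{12}+\kappa_2(F_{01}F_{23}+F_{02}F_{31}),
\end{align}
where $\gh$ is the longitudinal part of $\gb$ scaled to determinant $-1$. Eq(\ref{RGK}) says that $\dot\epsilon_3=\zeta$, $\dot\beta_3=1/\zeta$ and $\dot N=\gh$, while $\kappa_1$ and $\kappa_2$ are constant. We factorise the longitudinal forms as
\be
\gh(q,q)=\frac{2(q_0-v_+q_3)(q_0-v_-q_3)}{v_+-v_-},\qquad
N(q,q)=N^{00}(q_0-c_+q_3)(q_0-c_-q_3),
\ee
where initially $v_-,c_-<0<v_+,c_+$.

Take $n=(v_+,0,0,1)$. Eq(\ref{KEY}) gives $\dot v_+<0$ when $v_+>c_+$, and eq(\ref{KEY2}) gives $\dot v_+>0$ when $v_+<c_+$. From $\dot N=\gh$ we have
\be
\dot c_+=\frac{2(c_+-v_-)}{N^{00}(c_+-c_-)(v_+-v_-)}\,(v_+-c_+).
\label{CPLUS}
\ee
So $v_+$ and $c_+$ move towards each other, and in the same way so do $v_-$ and $c_-$. The coordinates remain adapted and $N^{00}=O(s)$. The coefficient in eq(\ref{CPLUS}) is then at least $\alpha/s$ for some $\alpha$ with $0<\alpha<1$. Hence
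\be
v_\pm-c_\pm=O(s^{-\alpha}),\qquad N=s\big(\gh+O(s^{-\alpha})\big).
\label{LONG}
\ee

Next we show that $\zeta$ cannot degenerate at finite $s$. By Result \ref{R1} a fixed covector $(1,\delta,0,0)$, with $\delta$ small, remains timelike. This bounds $\zeta$ below. At given $s$ we rescale the coordinates so that $\zeta$ becomes $1$. The form $N$ is unchanged, while $\epsilon_3$ and $\beta_3$ are replaced by
\be
x=\epsilon_3/\zeta,\qquad y=\beta_3\zeta .
\ee
For $q\in S^3$ set $z=q_1^2+q_2^2$, which is uniformly distributed on $[0,1]$. A real unit form in $V_q$ has $F_{34}^2\le1-z$. The least eigenvalue of $X$ on $V_q$ is therefore at least a constant times $\zeta^{-1}+z$. Integration over $z$ gives $|\dot\zeta/\zeta|\le{\rm const}\cdot\log(2+\zeta)$, so the trajectory exists for all $s$.

Finally, at each $s$ we make a further bounded longitudinal transformation so that $\gb=\eta$. By eq(\ref{LONG}) these coordinates are adapted for large $s$. The matrix $X$ then consists of ${\rm diag}(x,y)$ and a $4\times4$ block equal to $s(1+o(1))$. The derivative of $\sqrt{xy}=\sqrt{\epsilon_3\beta_3}$ is at least $1$, so $\sqrt{xy}\ge s-1$ and $\theta\to0$. From eq(\ref{RGW}),
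\be
\dot x+\dot y=2-(x-y)\dot\zeta/\zeta=2+3(x-y)\re(\Gb_{3434}-\Gb_{1212}).
\ee
By the first inequality of eq(\ref{TRACE}), the $4\times4$ block contributes only $o(1)$ to $\tr[(\re\Gb)(X-*X*)]$. The second inequality then gives $\dot x+\dot y\le2+o(1)$. Together with $\sqrt{xy}\ge s-1$, this implies $x/s\to1$ and $y/s\to1$. Again $K/s\to W(\eta)$, and the theory lies in $\Bc$.

The sheared lightcones that generate a class D tensor in ref \cite{ITD} are of this type, as is the tilted example of ref \cite{PFV}.

\subsection{\label{SPECIAL} Algebraically Special Theories - Petrov Classes II, III and N}

Suppose that the covector $l$ is a repeated PND of $C$, or any null covector of $g$ if $C=0$. Suppose also that the two lightcones touch along it,
\be
\gb^{\mu\nu}l_\nu\propto g^{\mu\nu}l_\nu .
\label{TOUCH}
\ee
This leaves six of the nine parameters of $\gb$ free, and no symmetry is assumed. The space $l^\perp$ of covectors orthogonal to $l$ is the same for both metrics. Both $W(g)$ and $C$, and hence $K$, satisfy
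\be
K(l\w e,l\w a)=K(l\w e,e'\w e'')=0\qquad\hbox{for }e,e',e''\in l^\perp\hbox{ and all }a.
\label{ALIGN}
\ee
Let $n$ be causal and $u$ stable, with $n.u>0$ and $l.u>0$. Complete $l$ to a real null tetrad $l,l',e_1,e_2$ for $\gb$, with $\gb(l,l')=1$ and $e_i.u=0$. Eq(\ref{ALIGN}) says that $K$ has no components of positive boost weight. Boosts in the $l$-$l'$ plane preserve $\gb$ and bring $K$ arbitrarily close to its weight zero part $K_0$. The components of $K_0$ are
\be
K(l\w l',l\w l'),\quad K(e_1\w e_2,e_1\w e_2),\quad K(l\w l',e_1\w e_2),\quad
L_{ij}=K(l\w e_i,l'\w e_j).
\ee

We check that $(K_0,\gb)$ is admissible. Set $\rho=\gb(l,n)>0$. The first component equals $\rho^{-2}K(l\w n,l\w n)$ and is negative. The second is positive because $e_i.u=0$. Choose $\lambda>0$ so that $k=n-\lambda l$ satisfies $k.u=0$. For $e\ne0$ in the span of $e_1,e_2$, eq(\ref{ALIGN}) gives
\be
2\lambda\rho\,L(e,e)=K(n\w e,n\w e)-K(k\w e,k\w e)<0 .
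\ee
These three signs are the conditions $\epsilon>0$ and $\beta>0$ for $K_0$, in the orthonormal frame with $dx^0\propto l+l'$.

Now rotate $e_1,e_2$ so that the symmetric part of $L$ is diagonal. Then $K_0$ is invariant under $e_i\to-e_i$ and under $(l,l',e_1,e_2)\to(l',l,e_1,-e_2)$. These are rotations through $\pi$ about perpendicular axes, so $(K_0,\gb)\in\Bc$ by section \ref{NONPOL}. Since $\Bc$ is open and invariant under boosts, $(K,\gb)\in\Bc$. The class N family of ref \cite{ITD} belongs to the special case $K_0\propto W(\gb)$.

\subsection{\label{MANY} Several Species}

Suppose that a theory with any number of species is invariant under rotations through $\pi$ about the three axes. The $\gb_f$ are then diagonal. The speed of each species along each axis is bounded above by Result \ref{R1}, and bounded away from zero by section \ref{AXIS}. The metrics therefore stay in a compact set on which eq(\ref{ADM}) holds. By eq(\ref{RGK}), $K/s$ is a weighted mean of $K(1)$ and earlier values of the $bW(\gb_f)$, so it also stays in such a set. Result \ref{R2} then gives convergence.

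We collect the conclusions of this section.

\begin{result}\label{R3}
An admissible theory with one species remains admissible and becomes Lorentz invariant in the infrared, at the rates in eq(\ref{RATE}), if any of the following holds.
\begin{enumerate}
\item[(a)] It has a group of spatial symmetries that fixes no non-zero vector.
\item[(b)] It has a rotational symmetry of order at least three.
\item[(c)] Its WLT is algebraically special and eq(\ref{TOUCH}) holds for a repeated PND.
\end{enumerate}
With any number of species, the theory becomes Lorentz invariant if it has three perpendicular two-fold axes. There is no bound on the size of the breaking, and the conclusion holds on an open neighbourhood of each family.
\end{result}

Cases (a) and (b) cover all crystallographic point groups except $1$, $m$, $2$ and $mm2$.

\section{\label{LOSS} Loss of a Common Timelike Vector}

One might expect stable vectors to persist as causal covectors do. Away from an axis of symmetry they need not. Take $\gb=\eta$, $Q=1$ and $K=W(g)/\lambda$, where $\lambda>0$ and $g$ is the unnormalised metric
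\be
g(q,q)=(q_0+\tfrac12q_3)(q_0+4q_3)-c^2(q_1^2+q_2^2).
\ee
This theory is admissible, with $n=dx^0$ and $u=(1,0,0,3/4)$, and we may use $D_{\mu\nu}=\lambda g_{\mu\nu}/g(q,q)$.

On the contour $-g(q,q)=(1-z)\rho+c^2z$, where $z=q_1^2+q_2^2$. The coefficient $\rho$ depends on the longitudinal angle and has positive real part. At large $c$ the $z$ integral in eq(\ref{AV}) gives $c^{-2}\log c^2$ times the rest of the integrand at $z=0$, with error $O(c^{-2})$. The mean of $q_aq_b/\gb(q,q)^2$ on the longitudinal circle is $-\eta_{ab}/2$. Hence
\be
\Big\langle\frac{q_\mu q_\nu}{g(q,q)}\Big\rangle=\frac{\log c}{c^2}\,\eta^\parallel_{\mu\nu}+O(c^{-2}),\qquad
\eta^\parallel={\rm diag}(1,0,0,-1).
\ee
In $R_{\mu\sigma}$ the last three terms of eq(\ref{GAM}) cancel at this order. The first term carries the longitudinal trace $\eta^{ab}g_{ab}=-16/49$, so that
\be
R_{\mu\nu}=\lambda\Big[-\frac{16}{49}\frac{\log c}{c^2}\,\eta^\parallel_{\mu\nu}+O(c^{-2})\Big].
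\ee
The vector $u_1=(1,4/5,0,3/5)$ is null for $\gb$, and for large $c$ it is timelike for $g$. For sufficiently large $c$, eq(\ref{RGG}) gives
\be
\frac d{ds}\big(\gb_{\mu\nu}u_1^\mu u_1^\nu\big)=3R_{\mu\nu}u_1^\mu u_1^\nu<0 .
\ee
The electron cone therefore retreats from $u_1$, although $u_1$ lies inside the photon cone.

The velocities inside the electron cone form the unit ball. Add a second species whose velocities form a small ball inside the photon cone, overlapping the unit ball to a depth $\delta$ at $(4/5,0,3/5)$. For $\delta>0$ the theory is admissible. Each species separately remains admissible with the photon at $\delta=0$, so the flow is smooth there. If the second charge is small, the second ball moves more slowly than the electron cone retreats. For small $\delta$ the overlap then disappears at finite $s$.

\begin{result}\label{R4}
There are admissible theories with two species, at arbitrarily weak coupling, whose one loop trajectories leave $\Ac$ at a finite scale. The second possibility in Result \ref{R2} therefore cannot be removed in general.
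\end{result}

\section{Conclusions}

We have analysed the one loop flow of BIMQED without restricting the Petrov class or expanding in the Lorentz symmetry breaking. The two conditions on the lightcones in ref \cite{ITD} behave differently under the flow. A common spacelike foliation is always preserved towards the infrared, while a common timelike vector can be lost. The growth of the cone of foliations is enough to show that any trajectory that does not escape from the admissible region ends in Lorentz invariant QED. We proved that there is no escape for families of arbitrarily strong breaking in every Petrov class.

We have not decided whether escape is possible for one species outside the open set described in Result \ref{R3}. In particular we have not excluded, for such parameters, that all the lightcones narrow together without limit. Nor have we considered higher loops, or the scales below a fermion mass, where that species decouples.

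\appendix

\section{\label{CHECK} Comparison with Petrov Class O}

Let the electron speed be $v$ times the photon speed, and set $c=1/v$. In coordinates where $\gb=\eta$ we have $\epsilon=1/(e^2c)$ and $\beta=c/e^2$. The magnetic block of $\Gb$ has trace
\be
\tr\Gb_{BB}=\frac2\epsilon\cdot\frac2\pi\int_{-\infty}^\infty\frac{dy}{(1+y^2)^2(y^2+c^2)}
=\frac{2e^2(2+c)}{(1+c)^2}.
\ee
The electric block follows from $\epsilon\tr\Gb_{EE}+\beta\tr\Gb_{BB}=3$. By eq(\ref{RGW}) the logarithmic rate of change of the electron speed is
\be
\tr\Gb_{EE}-\tr\Gb_{BB}=e^2\,\frac{(1-v)(1+3v+4v^2)}{v(1+v)^2}.
\ee
In the notation of ref \cite{ITD}, where $v=b^2$, this is $e^2f(b)$, in agreement with the result found there.

\section{\label{LIMIT} The Null Limit of the Contour}

We justify eq(\ref{LF}). Set $(n_\delta)_\mu=n_\mu+\delta\,\gb_{\mu\nu}u^\nu$. For small $\delta>0$ this covector is timelike for $\gb$ and causal for $K$. We may therefore compute $\langle\Phi\rangle$ on the contour
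\be
q=iq_4n_\delta+k,\qquad k.u=0,\qquad q_4^2+|k|^2=1,
\ee
where $|k|^2=-\gb(k,k)$. The Jacobian has a positive limit as $\delta\to0$.

The propagator $\Gamma$ is bounded uniformly in $\delta$, because $n$ itself is causal for $K$. By eq(\ref{NULL}) the restriction of $\phi_i$ to $V_q$ is $O(|k|+\delta|q_4|)$, so $\Phi=O(|k|^2+\delta^2q_4^2)$. We also have
\be
-\re\gb(q,q)\ge|k|^2+2\delta\,(n.u)\,q_4^2 .
\ee
The integrand is thus bounded by a constant times $|k|^{-2}$, which is integrable on $S^3$. By dominated convergence we may set $\delta=0$. Radial projection from $S^3$ to the cylinder $|k|=1$ then gives eq(\ref{LF}) as an absolutely convergent integral.

\end{document}
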